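\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\whp}{\textbf{whp}}

\title{Long induced paths from independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for $d_0(\eps)\le d=o(n)$, the random graph $G(n,d/n)$ has an induced path of length at least $(2-\eps)\frac nd\log d$ with high probability. This was shown by Glock with $3/2$ in place of~$2$, and then by Dragani\'c, Glock and Krivelevich with the optimal constant. Both proofs construct a large induced linear forest and connect its components. We replace these two steps by a coupling with a blow-up of a smaller random graph, which reduces the problem to finding an independent set.
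\end{abstract}

\section{Introduction}

How long is a longest induced path in the binomial random graph $G(n,p)$? We consider this question for $p=d/n$, where $d$ is a large constant or grows with~$n$.

The problem belongs to a line of research on induced trees that goes back to Erd\H{o}s and Palka~\cite{EP}. For large constant~$d$, Frieze and Jackson~\cite{FJ} found an induced path of linear length with high probability (\whp). \L{}uczak~\cite{Luczak} and Suen~\cite{Suen} improved the length to $(1-o_d(1))\frac nd\log d$, which is half of the first moment upper bound. The corresponding gap was closed for independent sets by Frieze~\cite{Frieze}, and for induced trees of unspecified shape by Fernandez de la Vega~\cite{FdlV}, who asked for an improvement in the case of paths.

The first such improvement is due to Glock~\cite{Glock}, who reached $(3/2-o_d(1))\frac nd\log d$. Soon afterwards, Dragani\'c, Glock and Krivelevich~\cite{DGK} obtained the optimal constant~$2$. Their proofs share a common plan, which builds on work of Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS} on induced matchings. One first estimates the second moment of the number of induced copies of a forest, which requires counting the overlaps of two copies by order and number of components. Talagrand's inequality then gives a large induced forest consisting of paths of order about~$\sqrt d$. Finally, these paths are linked through additional vertices with the help of an auxiliary digraph.

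\subsection{Long induced paths}

The purpose of this note is to give a simpler proof of the following result. It contains the main theorem of~\cite{Glock}, for the same range of~$d$.

\begin{theorem}[\cite{DGK}]\label{thm:path}
Let $\eps>0$ and let $d_0$ be sufficiently large in terms of~$\eps$. If $d_0\le d=np=o(n)$, then \whp{} $G(n,p)$ has an induced path of length at least $(2-\eps)\frac nd\log d$.
\end{theorem}

Our proof involves no counting of forests and no connecting step, and it treats all values of $d$ at once.

Here is the idea. Let $k$ be slightly smaller than $2\frac nd\log d$, and write $G(n,p)$ as the union of independent random graphs $G_1$ and $G_2$, where $G_2$ has edge probability~$1/k$. It is enough to find a large set which is independent in $G_1$ and induces a path in~$G_2$. If $G_1$ had an independent set of size $kt$ for a large constant~$t$, this would be easy. On such a set, $G_2$ has average degree about~$t$, and depth-first search finds an induced path on almost $k$ vertices.

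Of course, $G_1$ does not have independent sets of that size. However, take a random graph of the same density on $n/t$ vertices, and blow up each vertex into a \emph{class} of $t$ twins. Dividing the number of vertices by $t$ barely affects the independence number, so this blow-up does have an independent set of size~$kt$. Moreover, the search can be arranged to use at most one vertex from each class. The key observation is that, as long as we only look for sets of this kind, replacing the blow-up by the true random graph $G_1$ cannot decrease the probability of success.

\subsection{Ingredients}

We need the following classical bound on the independence number. To keep the note self-contained, we prove it in Section~\ref{sec:independent}.

\begin{lemma}[Frieze~\cite{Frieze}]\label{lem:frieze}
Let $0<\eps<1$ and let $d_1$ be sufficiently large in terms of~$\eps$. If $np\ge d_1$ and $p=o(1)$, then \whp{} $\alpha(G(n,p))\ge(2-\eps)p^{-1}\log(np)$.
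\end{lemma}

The comparison with the blow-up (Section~\ref{sec:coupling}) is an instance of McDiarmid's coupling argument~\cite{McD80}; see~\cite{FK} for its use in other rainbow problems. Sprinkling with probability of order $p/\log d$ already appears in the connecting step of~\cite{DGK}. Depth-first search (Section~\ref{sec:sprinkling}) is a standard way of finding long paths~\cite{KS}, and it has known induced~\cite{DGKshort,Suen} and rainbow~\cite{AH} variants. Our analysis of it is closest to that of the search with conflicts in~\cite{Glock}. What is new, to our knowledge, is the use of a blow-up to pass from independent sets to induced paths.

\subsection{Notation}

We write $\alpha(G)$ for the independence number of~$G$. The length of a path is its number of edges, logarithms are natural, and \whp{} means with probability tending to $1$ as $n\to\infty$. When a vertex set is partitioned into classes, a subset is called \emph{rainbow} if it has at most one vertex in each class. A subgraph is rainbow if its vertex set is.

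\section{Second moment and concentration}\label{sec:independent}

This section contains a proof of Lemma~\ref{lem:frieze}, and readers familiar with that result may skip it. We follow Frieze's method, but since only the leading term matters to us, crude estimates suffice. The following inequality is the only result that we quote.

\begin{theorem}[Bounded differences inequality, see~\cite{McD89}]\label{thm:bdi}
Let $X$ be a function of $k$ independent random variables such that changing any one of them changes $X$ by at most~$1$. Then, for every $\delta>0$, each of the events $X\ge\expn{X}+\delta k$ and $X\le\expn{X}-\delta k$ has probability at most $e^{-2\delta^2k}$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:frieze}]
Put $\delta=\eps/6$, $d=np$ and
\[
k=\lceil(2-2\delta)p^{-1}\log d\rceil,\qquad r=\lfloor n/k\rfloor,\qquad \lambda=(1-p)^{-(k-1)/2}.
\]
Since $p=o(1)$, we have $k\to\infty$ and $-\log(1-p)=(1+o(1))p$. For large $n$, it follows that $\lambda\le d^{1-\delta/2}$ and $r\ge\lfloor d/(2\log d)\rfloor$. Thus $\lambda/r\le\delta^2$ if $d_1$ is large enough.

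Fix $k$ disjoint classes $W_1,\dots,W_k$ of $r$ vertices each, and discard all other vertices. Let $Y$ be the number of independent rainbow $k$-sets. Two rainbow $k$-sets with $s$ common vertices are both independent with probability $(1-p)^{2\binom k2-\binom s2}$. If the two sets are chosen independently and uniformly at random, then the size $Z$ of their intersection has distribution $\mathrm{Bin}(k,1/r)$. Therefore,
\[
\frac{\expn{Y^2}}{\expn{Y}^2}=\expn{(1-p)^{-\binom Z2}}\le\expn{\lambda^Z}\le(1+\lambda/r)^k\le e^{\delta^2k}.
\]
Let $X$ be the maximum size of an independent rainbow set. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:second}
\prob{X\ge k}=\prob{Y>0}\ge\expn{Y}^2/\,\expn{Y^2}\ge e^{-\delta^2k}.
\end{equation}

We regard $X$ as a function of $k$ independent variables, the $i$th of which records the edges between $W_i$ and $W_1\cup\dots\cup W_{i-1}$. Changing this variable changes $X$ by at most~$1$, because a rainbow set has at most one vertex in~$W_i$. Comparing \eqref{eq:second} with the upper tail in Theorem~\ref{thm:bdi}, we get $k<\expn{X}+\delta k$. The lower tail now shows that \whp{} $X\ge(1-2\delta)k\ge(2-\eps)p^{-1}\log d$.
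\end{proof}

\section{Coupling}\label{sec:coupling}

We next compare a random graph with a blow-up. Let $V$ be a set partitioned into classes $V_1,\dots,V_m$ of size~$t$. For a graph $H$ on $\{1,\dots,m\}$, its \emph{blow-up} $H^*$ is the graph on $V$ in which $u\in V_i$ and $v\in V_j$ are adjacent if and only if $ij\in E(H)$. In particular, no class spans an edge of~$H^*$.

\begin{lemma}\label{lem:coupling}
Let $G\sim G(mt,p)$ have vertex set $V$, and let $H\sim G(m,p)$. For every family $\cF$ of rainbow subsets of~$V$,
\[
\prob{\text{some set in $\cF$ is independent in $G$}}\ge\prob{\text{some set in $\cF$ is independent in $H^*$}}.
\]
\end{lemma}

\begin{proof}
Pairs inside a class are irrelevant to both events. The other pairs form $\binom m2$ \emph{blocks}, one for each pair of classes. In $H^*$, one coin with success probability $p$ is tossed for each block, and it decides all pairs of that block. In~$G$, each pair has its own coin. We switch the blocks from the first rule to the second one at a time. It suffices to show that no switch decreases the probability that some set in $\cF$ is independent.

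Let $B$ be the block being switched, and condition on the outcome in all other blocks. Let $\cF'$ consist of the sets in $\cF$ that span no edge in those blocks. If $\cF'$ is empty, or if some set in $\cF'$ contains no pair of~$B$, then the event does not depend on~$B$. Otherwise, each set in $\cF'$ contains exactly one pair of~$B$, as it is rainbow. Before the switch, the event then has probability exactly $1-p$. After the switch, it has probability at least $1-p$, since any one set in $\cF'$ is independent with this probability.
\end{proof}

\section{Sprinkling}\label{sec:sprinkling}

It remains to find a rainbow induced path among the sprinkled edges. Note that $t$ does not depend on $k$ in the following lemma.

\begin{lemma}\label{lem:rainbow}
For every $0<\delta<1/2$ there is an integer $t$ such that the following holds for all $k\ge2$. Fix a partition of $kt$ vertices into $k$ classes of size~$t$. With probability at least $1-2^{-k}$, the random graph $G(kt,1/k)$ has a rainbow induced path on at least $(1-2\delta)k-1$ vertices.
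\end{lemma}

\begin{proof}
Choose $t\ge1$ such that $(2t+1)\exp(-\delta^2t/e)\le1/2$. Given a rainbow set $X$ and $u\in X$, say that a vertex $v$ \emph{extends $X$ at $u$} if the class of $v$ is disjoint from $X$ and $u$ is the only neighbour of $v$ in~$X$. We claim that the following holds with probability at least $1-2^{-k}$.
\begin{itemize}
\item[$(*)$] For all rainbow sets $S\subseteq X$ with $|S|\ge\delta k$ and $|X|\le(1-\delta)k$, the set $X$ can be extended at some vertex of~$S$.
\end{itemize}
There are at most $(2t+1)^k$ pairs $(S,X)$, since each class contributes either nothing, one vertex to~$S$, or one vertex to $X\setminus S$. For a fixed pair, at least $\delta kt$ vertices lie in classes disjoint from~$X$. Each of them, independently of the others, extends $X$ at a vertex of $S$ with probability
\[
\frac{|S|}{k}\left(1-\frac1k\right)^{|X|-1}\ge\delta\left(1-\frac1k\right)^{k-1}\ge\frac\delta e.
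\]
So $(*)$ fails with probability at most $(2t+1)^k\exp(-\delta^2kt/e)\le2^{-k}$, as claimed.

Assume that $(*)$ holds. We run a depth-first search with a stack $U$ and a set $S$ of discarded vertices, both initially empty, and write $X=S\cup U$. As long as $|X|<\lfloor(1-\delta)k\rfloor$, perform the following step.
\begin{itemize}
\item If $U$ is empty, push onto it any vertex whose class is disjoint from~$X$.
\item Otherwise, let $u$ be the top vertex of~$U$. If some vertex extends $X$ at~$u$, push one such vertex onto~$U$. If there is none, move $u$ from $U$ to~$S$.
\end{itemize}
At all times, $X$ is rainbow and $U$, in stack order, is an induced path. Each step increases $2|S|+|U|$ by one and $|X|$ by at most one, so the search stops, and then $|X|=\lfloor(1-\delta)k\rfloor$. Since $X$ only grows, once it cannot be extended at a vertex~$u$, it can never be extended at $u$ later. Hence the final set $X$ cannot be extended at any vertex of~$S$. By~$(*)$ we have $|S|<\delta k$, and thus $|U|=|X|-|S|\ge(1-2\delta)k-1$.
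\end{proof}

We can now put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We may assume that $\eps<1$. Let $\delta=\eps/7$, take $t$ from Lemma~\ref{lem:rainbow}, and let $d_0$ be large in terms of $\delta$ and~$t$. Put
\[
m=\lfloor n/t\rfloor,\qquad k=\lceil(2-2\delta)p^{-1}\log d\rceil.
\]
Then $k\to\infty$ and $1/k\le p$. Define $p_1\in[0,p]$ by $(1-p_1)(1-1/k)=1-p$.

Fix a set $V$ of $mt$ vertices, partitioned into $m$ classes of size~$t$. Take three independent random graphs: $G_1\sim G(mt,p_1)$ and $G_2\sim G(mt,1/k)$ on~$V$, and $H\sim G(m,p_1)$. The union $G_1\cup G_2$ is distributed as the subgraph of $G(n,p)$ induced by~$V$. Let $\cF$ be the family of rainbow sets of size at least $(1-2\delta)k-1$ which induce a path in~$G_2$. If a set in $\cF$ is independent in~$G_1$, then it induces a path in $G_1\cup G_2$, whose length for large $n$ is at least
\[
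(1-2\delta)k-2\ge(2-6\delta)p^{-1}\log d-2\ge(2-\eps)\frac nd\log d.
\]
So it suffices to show that \whp{} some set in $\cF$ is independent in~$G_1$. The family $\cF$ depends only on~$G_2$. By conditioning on $G_2$, applying Lemma~\ref{lem:coupling} and averaging, we see that it is enough to prove this with $H^*$ in place of~$G_1$.

For this, expose $H$ first. As $p_1\le p$, we may view $H$ as a spanning subgraph of $G(m,p)$. Since $mp\ge d/(2t)$ and $d_0$ is large, Lemma~\ref{lem:frieze} shows that \whp
\[
\alpha(H)\ge(2-\delta)p^{-1}\log\frac{d}{2t}\ge(2-2\delta)p^{-1}\log d,
\]
that is, $\alpha(H)\ge k$. In this case, fix $k$ classes whose union $W$ is independent in~$H^*$. Now expose~$G_2$. We have $G_2[W]\sim G(kt,1/k)$, so by Lemma~\ref{lem:rainbow}, \whp{} some set in $\cF$ is contained in~$W$. This set is independent in~$H^*$, as required.
\end{proof}

\section{Concluding remarks}

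\begin{itemize}
\item The same argument yields an induced cycle of length at least $(2-\eps)\frac nd\log d$, as in~\cite{DGK}. In Lemma~\ref{lem:rainbow}, take $\delta<1/5$ and $k$ large, and require also that $(3t+1)\exp(-\delta^3t/e)\le1/2$. Consider a rainbow set $U$ with $|U|\le(1-\delta)k$ and disjoint sets $A,B\subseteq U$ of size $\lceil\delta k\rceil$. A vertex whose class is disjoint from $U$ has exactly one neighbour in~$A$, exactly one in~$B$ and no other in $U$ with probability at least $\delta^2/e$. By a union bound over at most $(3t+1)^k$ triples, with probability at least $1-2^{-k}$ every such triple has a vertex of this kind. Taking $A$ and $B$ to be the two end segments of the path found by the search, we obtain a rainbow induced cycle on at least $(1-4\delta)k$ vertices. The proof of Theorem~\ref{thm:path} then applies with $\delta=\eps/10$.

\item The shape of the subgraph matters only in Lemma~\ref{lem:rainbow}. Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS} conjectured that Theorem~\ref{thm:path} extends to any given tree of bounded degree. By our reduction, it would suffice to show that for all $\delta$ and $\Delta$ there is $t$ such that any given tree with at most $(1-\delta)k$ vertices and maximum degree at most $\Delta$ has a rainbow induced copy in $G(kt,1/k)$ with probability $1-o_k(1)$. We have not proved this statement, since our search is specific to paths.
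\end{itemize}

\end{document}
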